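\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SZ}{\mathcal{Z}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\Op}{\mathcal{O}p}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Microregular curves in smooth bracket-generating distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be a smooth bracket-generating distribution of corank $c$. We assume neither analyticity nor constant growth. We prove that the $r$-jets of singular curves have codimension at least $r-c+2$ among horizontal $r$-jets, which is optimal in every rank and corank. If $\xi$ has step at most $s\geq 3$, the closed set of jets that are singular to order $r$ has codimension at least $\lceil r/(s-2)\rceil-c+1$. This is optimal in corank one and in step three, and no closed set containing the jets of singular curves has a better slope in general.

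These estimates prove two conjectures of \'A. del Pino and T. Shin in full. We deduce the $h$-principle, stated by M. Gromov, for maps transverse to an arbitrary bracket-generating distribution.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context of the problem}

Throughout, $M$ is a smooth $m$-manifold and $\xi\subset TM$ is a smooth distribution of rank $l$ and corank $c=m-l\geq1$. The \textbf{step} of $\xi$ at $q$ is the least $s$ such that the brackets of length at most $s$ of sections of $\xi$ span $T_qM$. We always assume that $\xi$ is \textbf{bracket-generating}, i.e.\ that the step is finite at every point. It is then bounded on compact sets. One says that $\xi$ has \textbf{constant growth} if the dimension spanned by the brackets up to each length is independent of the point. We never assume this.

Curves tangent to $\xi$ are called \textbf{horizontal}. A horizontal curve $\gamma:[t_0,t_1]\to M$ is \textbf{regular} if evaluation at $t_1$, as a map on the horizontal curves starting at $\gamma(t_0)$, is a submersion at $\gamma$. Otherwise $\gamma$ is \textbf{singular}.

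M. Gromov \cite[p.~84]{Gr} proposed to show that horizontal curves are microflexible, and to deduce the $h$-principle for maps transverse to $\xi$. The rigid curves of R. Bryant and L. Hsu \cite{BH} contradict the first assertion. Y. Eliashberg and N. Mishachev \cite{EM} suggested that it becomes true after discarding a small set of curves.

\'A. del Pino and T. Shin \cite[Conjectures 1.4 and 1.5]{PS} turned this suggestion into two conjectures about a class of \emph{microregular} curves, recognisable from finite jets. They proved both for real analytic $\xi$. To do so, they placed the $r$-jets of singular curves inside a closed subanalytic set of codimension at least $r-2m-1$. Later, A. Bhowmick \cite{Bh} obtained the $h$-principle for maps transverse to smooth distributions of constant growth. That hypothesis already excludes the Martinet distribution.

This paper removes both hypotheses and determines how fast the codimension grows.

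\subsection{Microregular curves}

Microregularity is defined in \cite{PS} through a semianalytic stratification, so the smooth case needs another definition. Let $Z\subset T^*M$ be the annihilator of $\xi$ minus the zero section, and let $\lambda$ be the Liouville form restricted to $Z$. We use the following criterion.

\begin{proposition}[Hsu {\cite[Theorem 6]{Hsu}}]\label{prop:Hsu}
A horizontal curve is singular if and only if it lifts to a curve $z$ in $Z$ with $\iota_{\dot z}d\lambda=0$.
\end{proposition}

Write $J^r(M,\xi)$ for the manifold of $r$-jets at $t=0$ of horizontal curves. It has dimension $m+lr$.

\begin{definition}\label{def:microregular}
Let $r\geq1$. An $r$-jet of a curve $z$ in $Z$ is \textbf{characteristic} if $\iota_{\dot z}d\lambda=O(t^r)$. We denote by $\Sigma^r\subset J^r(M,\xi)$ the set of projections of characteristic $r$-jets.

A horizontal germ $\gamma$ is \textbf{microregular} if $j^r\gamma\notin\Sigma^r$ for some $r$. A curve is microregular if all its germs are. We denote by $\Sigma^r_\infty\subset\Sigma^r$ the set of $r$-jets of germs that are not microregular.
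\end{definition}

By Proposition \ref{prop:Hsu}, $\Sigma^r_\infty$ contains the $r$-jets of all singular curves, and a microregular curve is regular on every subinterval. The set $\Sigma^r$ is singled out in \cite[Subsection 7.5]{PS} as the natural one to study, and controlling it is left open there, even for analytic $\xi$. For immersed curves, Definition \ref{def:microregular} amounts to the $\mathcal W$-regularity of \cite{Bh}.

\subsection{Statement of the main results}

The first two theorems are the conjectures of \cite{PS}. Subsection \ref{ssec:definitions} recalls the terminology.

\begin{theorem}\label{thm:main}
For every smooth bracket-generating distribution, microregular curves are locally integrable and microflexible. Both properties hold parametrically and relative in the parameter.
\end{theorem}

\begin{theorem}\label{thm:main2}
For every smooth bracket-generating distribution, the microregular germs form an open and dense set of horizontal germs. The remaining germs include the singular ones and have infinite codimension.
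\end{theorem}

They follow from the next statement, which is our main result. Dimension always means Hausdorff dimension, and codimension is measured in $J^r(M,\xi)$.

\begin{theorem}\label{thm:codim}
Let $\xi$ be smooth and bracket-generating, of corank $c$, and let $r\geq1$.
\begin{enumerate}
\item[(a)] $\codim\Sigma^r_\infty\geq r-c+2$.
\item[(b)] $\Sigma^r$ is closed. If the step is everywhere at most $s$, then
\[
\codim\Sigma^r\geq
\begin{cases}
2r-c+1 & \text{if } s=2,\\
\lceil r/(s-2)\rceil-c+1 & \text{if } s\geq3.
\end{cases}
\]
\end{enumerate}
\end{theorem}

The two slopes differ, and neither can be improved.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] For all $l\geq2$ and $c\geq1$ there is a polynomial distribution for which the $r$-jets of singular curves have codimension exactly $r-c+2$, for every $r\geq\max(1,c-2)$.
\item[(b)] For all $s\geq2$ and $l>c\geq1$ there is a polynomial distribution of step at most $s$ such that, for every $r>(s-1)(c-1)$,
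\[
\codim\Sigma^r\leq
\begin{cases}
2r-c+1 & \text{if } s=2,\\
\lceil (r-c+1)/(s-2)\rceil & \text{if } s\geq3.
\end{cases}
\]
\item[(c)] For all $s\geq3$ and $l\geq2$ there is a smooth distribution of corank one and step at most $s$ such that, for every $r\geq1$, the closure of the set of $r$-jets of singular curves has codimension at most $\lceil (r+1)/(s-2)\rceil$.
\end{enumerate}
\end{theorem}

Part (c) shows that the analytic estimate of \cite{PS} is \emph{false} for smooth distributions once step $4$ is allowed, whichever closed set one discards.

\begin{remark}
Theorem \ref{thm:codim}(b) is an equality for the examples above when $c=1$ or $s\leq3$. When $c\geq2$ and $s\geq4$, our lower and upper bounds differ by at most $c-1$. We have not determined the optimal additive constant in that range.
\end{remark}

\subsection{Transverse maps}

We prove Gromov's statement in a form that covers every open condition on the differential modulo $\xi$.

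\begin{theorem}\label{thm:transverse}
Let $\xi$ be smooth and bracket-generating, and let $V$ be any $n$-manifold without boundary. Consider a subset $\SR$ of the bundle $\Hom(TV,TM)\to V\times M$ of one of the following kinds:
\begin{enumerate}
\item[(i)] $\SR$ is the preimage of an open subset of $\Hom(TV,TM/\xi)$;
\item[(ii)] $n<m$, and $\SR$ consists of the injective maps $F$ with $\im F+\xi=TM$.
\end{enumerate}
Then $\SR$ satisfies the $C^0$-close parametric $h$-principle, relative in both the parameter and the domain.
\end{theorem}

Case (i) includes maps transverse to $\xi$, and case (ii) is that of transverse immersions.

\subsection{Relation to earlier work}

Control Theory has its own genericity theorems. E. Sontag \cite{So}, for analytic systems, and J.-M. Coron \cite{Co1,Co2}, for smooth ones, showed that generic controls have controllable linearisation. The qualitative genericity in Theorem \ref{thm:main2} is essentially theirs. Our contribution on this point is the optimal rate.

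Microflexibility of $\mathcal W$-regular curves is proved in \cite{Bh} for all distributions, using the Nash--Gromov implicit function theorem. Constant growth enters there in the construction of such curves. We include an elementary proof of microflexibility under the weakest possible hypothesis.

The idea of deriving Theorem \ref{thm:transverse} from horizontal curves is Gromov's. We implement it by convex integration, using the back-and-forth loops of Coron's return method \cite{Co1}.

\section{Setup and overview of the proof}

\subsection{Conventions}\label{ssec:definitions}

All families are smooth. They are parametrised by a compact manifold $K$, possibly with corners. The symbol $\Op(A)$ stands for an unspecified neighbourhood of $A$. Germs are topologised through their finite jets. A set of germs has \textbf{infinite codimension} if the codimension of its set of $r$-jets tends to infinity with $r$.

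\textbf{Local integrability} means the following. Let $K'\subset K$ be closed and let $(v_k)_{k\in K}$ be vectors in $\xi$. Suppose that microregular germs with initial velocity $v_k$ are given for $k\in\Op(K')$. Then there is a family of microregular germs with initial velocity $v_k$, defined for all $k\in K$, that agrees with the given one near $K'$.

\textbf{Microflexibility} means the following. Let $\gamma:K\times[0,1]\to M$ be a family of microregular curves and let $A\subset K\times[0,1]$ be closed. Let $(\widetilde\gamma_\sigma)_{\sigma\in[0,1]}$ be a deformation of $\gamma|_{\Op(A)}$ through microregular curves. Then, for some $\delta>0$, there is a deformation $(\gamma_\sigma)_{\sigma\in[0,\delta]}$ of $\gamma$ through microregular curves that agrees with $\widetilde\gamma_\sigma$ near $A$. The parametric and relative notion of \cite{PS} is the case $A=(K\times I')\cup(K'\times[0,1])$.

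\subsection{Outline of the argument}

Along a characteristic jet, the covector annihilates $\xi$ to high order, but it cannot annihilate all brackets of length at most $s$. Its order of vanishing must therefore drop sharply from some bracket length to the next. Passing to the last length that is annihilated is also the key step in \cite[Subsection 4.3]{PS}. Here we measure the size of the drop instead of stratifying.

We show that a drop of size $d$ yields $d$ equations with independent differentials. This is a statement about linear systems over $\R[[t]]$, proved in Section \ref{sec:linear}. Because the curvature of $\xi$ is skew-symmetric, the first drop can be added to any later one. This is why the denominator is $s-2$ and not $s-1$. Section \ref{sec:counting} carries out the count and Section \ref{sec:examples} gives the examples. The last three sections contain the applications.

\section{Ehresmann charts}

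\subsection{Characteristic jets in coordinates}

An \textbf{Ehresmann chart} is a chart $U\subset\R^l\times\R^c$, with coordinates $(x,y)$, in which $\xi$ is spanned by
\[ X_a=\partial_{x_a}+\varphi_a(x,y)\cdot\partial_y,\qquad a=1,\dots,l. \]
Such charts cover $M$. Put $X_u=\sum_a u_aX_a$. A horizontal curve solves $\dot\gamma=X_u(\gamma)$, where $u=\dot x$ is its \textbf{control}. The pair $(\gamma(0),\,u\bmod t^r)$ identifies $J^r(U,\xi)$ with $U\times\R^{lr}$.

For a word $I$ in the letters $1,\dots,l$, define $X_{aI}=[X_a,X_I]$ recursively. If $|I|\geq2$, then $X_I$ is vertical, and we view it as a map $U\to\R^c$. Where the step is at most $s$, the $X_I$ with $2\leq|I|\leq s$ span $\R^c$.

Let $\alpha=dy-\sum_a\varphi_a\,dx_a$. A point of $Z|_U$ is a pair $z=(q,p)$, where $p\neq0$ is a row vector representing the covector $p\,\alpha_q$. On $Z|_U$ define
\[ Y_a=X_a-(p\,\partial_y\varphi_a)\cdot\partial_p,\qquad h_I=p\,X_I\quad(|I|\geq2). \]
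Since $X_{aI}=X_a(X_I)-(\partial_y\varphi_a)X_I$, we have
\begin{equation}\label{eq:bracket}
Y_ah_I=h_{aI}.
\end{equation}
Given $z_0=(q_0,p_0)$ and a control $u$, define $z(t)$ and $e_1(t),\dots,e_l(t)$ by
\begin{equation}\label{eq:lift}
\dot z=\sum_a u_aY_a(z),\qquad z(0)=z_0,\qquad e_b=\sum_a u_a\,h_{ab}(z).
\end{equation}
We abbreviate $h_I(z(t))$ to $h_I$. The functions $e_b$ and $h_I$ depend linearly on $p_0$.

\begin{lemma}\label{lem:characteristic}
The jet $(q_0,\,u\bmod t^r)$ lies in $\Sigma^r$ if and only if there is $p_0\neq0$ such that $e_b=O(t^r)$ for all $b$. A horizontal curve is singular if there is $p_0\neq0$ such that all $e_b$ vanish identically.
\end{lemma}
\begin{proof}
We have $d\lambda=dp\wedge\alpha+p\,d\alpha$, with $d\alpha(X_a,\partial_{y_j})=\partial_{y_j}\varphi_a$ and $d\alpha(X_a,X_b)=-X_{ab}$. Let $z=(\gamma,p)$ be any curve in $Z|_U$, and put $u=\dot x$. Pairing $\iota_{\dot z}d\lambda$ with $\partial_p$ gives $-\alpha(\dot\gamma)$. Modulo these functions, pairing with $\partial_y$ gives $\dot p+p\sum_a u_a\partial_y\varphi_a$, and pairing with $X_b$ gives $-e_b$. So $\iota_{\dot z}d\lambda$ vanishes, exactly or modulo $t^r$, if and only if the differential equation in \eqref{eq:lift} and the equations $e_b=0$ hold in the same sense.
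\end{proof}

We draw three consequences.
\begin{itemize}
\item $\Sigma^r$ is closed, since one may normalise $|p_0|=1$.
\item A germ fails to be microregular if and only if some $p_0\neq0$ makes all $e_b$ flat at $0$. Indeed, the $p_0$ with $e_b=O(t^r)$ for all $b$ form a decreasing sequence of subspaces.
\item The conditions $j^r\gamma\notin\Sigma^r$ are open and become weaker as $r$ grows. Hence a single $r$ serves for a compact family of microregular curves, and all $C^r$-close horizontal families are microregular. We refer to this as \textbf{openness}.
\end{itemize}

\subsection{Variations}\label{ssec:variations}

Let $\gamma:[t_0,t_1]\to U$ have control $u$. Let $\Psi$ be a fundamental matrix of $\dot\Psi=DX_u(\gamma)\Psi$, and let $\mathsf X$ be the matrix with columns $X_a(\gamma)$. A variation $v$ of the control moves the endpoint by
\[ \Psi(t_1)\int_{t_0}^{t_1}\Psi^{-1}\mathsf Xv\,dt. \]
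So $\gamma$ is regular if and only if no nonzero row vector $\mu$ satisfies $\mu\Psi^{-1}\mathsf X\equiv0$. In that case, the variations supported in $(t_0,t_1)$ already produce all displacements of the endpoint.

\section{Linear systems over power series}\label{sec:linear}

Let $R=\R[[t]]$. The order of a vector or matrix over $R$ is the least order of its entries. Fix $A\in R^{D\times D}$ and $B\in R^{D\times l}$, and consider
\begin{equation}\label{eq:linear}
\dot w=Aw+Bv,\qquad w\in R^D,\quad v\in R^l.
\end{equation}
Solutions are parametrised by $(w(0),v)\in\R^D\times R^l$. We consider two types of \textbf{output}, where $C$ and $E$ are rows over $R$:
\begin{itemize}
\item type $0$: $\eta=Cw+Ev$;
\item type $1$: $\eta=Cw$, in which case we set $E=CB$.
\end{itemize}
In both cases we call $E$ the \textbf{leading row}. For the rest of this section, $\eta_1,\dots,\eta_n$ are outputs of types $\epsilon_1,\dots,\epsilon_n\in\{0,1\}$. We assume that the matrix of their leading rows $E_i$ has an $n\times n$ minor of finite order $\nu$.

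\subsection{Prolongation}

Let $\SF$ be the free $R$-module on the symbols $w_1,\dots,w_D$ and $v_a^{(j)}$, $j\geq0$. Extend $d/dt$ to an operator $\partial$ on $\SF$ by the Leibniz rule and the formulas $\partial w=Aw+Bv$ and $\partial v^{(j)}=v^{(j+1)}$. An element of $\SF$ can be evaluated on a solution of \eqref{eq:linear}. The numbers $w(0)$ and $v^{(j)}(0)$ are arbitrary. So an element vanishes at $t=0$ on every solution if and only if it lies in $t\SF$.

Let $\SF_L$ be spanned by $w$ and the $v^{(j)}$ with $j<L$. The elements
\[ \partial^j\eta_i,\qquad 1\leq i\leq n,\quad 0\leq j<L+\epsilon_i, \]
lie in $\SF_L$. Let $\Lambda_L$ be the matrix having them as rows. It has $nL+\sum\epsilon_i$ rows.

\begin{lemma}\label{lem:minor}
There is $\kappa<\infty$ such that, for every $L$, some maximal minor of $\Lambda_L$ has order $\kappa+L\nu$.
\end{lemma}
\begin{proof}
We have $\partial^{j+\epsilon_i}\eta_i\equiv E_iv^{(j)}$ modulo $\SF_j$. Thus $\Lambda_L$ is block triangular. Its first diagonal block consists of the rows $C_i$ of the outputs of type $1$. It is followed by $L$ copies of the matrix of leading rows. These $C_i$ are linearly independent over $R$, because the $C_iB$ are. Let $\kappa$ be the order of a nonzero maximal minor of the first block, or $\kappa=0$ if that block is empty.
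\end{proof}

\subsection{The key estimate}

The next lemma is an elementary relative of B. Malgrange's formal index theorem \cite{Ma}. The initial value $w(0)$ is left free, and this is what removes any error term depending on $D$.

\begin{lemma}\label{lem:key}
Let $N_1,\dots,N_n\geq0$. The linear functionals $\eta_i^{(j)}(0)$, $0\leq j<N_i$, on the solutions of \eqref{eq:linear} span a space of dimension at least $\sum N_i-\nu$.
\end{lemma}
\begin{proof}
Let $\SG$ be the free $R$-module on symbols $g_i^{(j)}$, with $\partial g_i^{(j)}=g_i^{(j+1)}$. Let $\SG_L$ be spanned by those with $j<L+\epsilon_i$. The $R$-linear map $\Lambda:\SG\to\SF$ given by $g_i^{(j)}\mapsto\partial^j\eta_i$ commutes with $\partial$. Its restriction $\SG_L\to\SF_L$ has matrix $\Lambda_L$.

Suppose that the functionals satisfy $d$ independent linear relations. These are independent real combinations $\psi_1,\dots,\psi_d$ of the $g_i^{(j)}$, $j<N_i$, such that $\Lambda\psi_a=t\omega_a$ for some $\omega_a\in\SF$. We must show that $d\leq\nu$.

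For an integer $\beta\geq1$, put
\[ \Theta=(t\partial-1)(t\partial-2)\cdots(t\partial-\beta),\qquad L=\beta+\max N_i. \]
The identity $(t\partial-j)(t^j\omega)=t^{j+1}\partial\omega$ gives
\[ \Lambda\Theta\psi_a=\Theta(t\omega_a)=t^{\beta+1}\partial^\beta\omega_a. \]
On the other hand, $\Theta\psi_a\in\SG_L$ and $\Theta\psi_a\equiv(-1)^\beta\beta!\,\psi_a$ modulo $t\SG_L$. The $\Theta\psi_a$ are therefore independent modulo $t$, so they extend to a basis of $\SG_L$.

Passing to this basis multiplies the maximal minors of $\Lambda_L$ by a unit, and makes $d$ rows divisible by $t^{\beta+1}$. By Lemma \ref{lem:minor},
\[ d(\beta+1)\leq\kappa+(\beta+\max N_i)\,\nu. \]
Divide by $\beta$ and let $\beta\to\infty$.
\end{proof}

If the outputs vanish to sufficiently high order, nothing is lost at all.

\begin{lemma}\label{lem:saturation}
For each $r\geq1$ there is $N\geq r$ with the following property. For the solutions with $\eta_i=O(t^N)$ for all $i$, the pair $(w(0),\,v\bmod t^r)$ lies in a fixed subspace of $\R^D\times\R^{lr}$ of codimension $nr+\sum\epsilon_i$.
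\end{lemma}
\begin{proof}
By Lemma \ref{lem:minor}, $\Lambda_r$ has full row rank. Its Smith normal form gives $\Lambda_r=P\operatorname{diag}(t^{d_j})\Lambda'$, where $P$ is invertible over $R$ and $\Lambda'(0)$ has full row rank. Put $\mathbf w=(w,v,\dots,v^{(r-1)})$. If all $\eta_i$ are $O(t^N)$, then $\Lambda_r\mathbf w=O(t^{N-r})$. For $N>r+\max d_j$ this forces $\Lambda'(0)\mathbf w(0)=0$.
\end{proof}

\section{Dimension counting}\label{sec:counting}

We now prove Theorem \ref{thm:codim}. A countable union does not increase Hausdorff dimension. So we may work in one Ehresmann chart $U$, on which the step is at most $s$. Fix $r\geq1$.

\subsection{From differentials to dimension}

For $N\geq r$, let $\SZ_N=Z|_U\times\R^{lN}$ be the space of pairs $(z_0,\,u\bmod t^N)$. It projects to $\SZ_r$, and from there to $J^r(U,\xi)$. Let $\SC_N$ be the set of Taylor coefficients of order less than $N$ of the $e_b$ and of the $h_I$ with $2\leq|I|\leq s$. This is a finite set of smooth functions on $\SZ_N$, each linear in $p_0$.

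At a point of $\SZ_N$, let $T$ be the common kernel of the differentials of those members of $\SC_N$ that vanish at the point. We say that the point is \textbf{$d$-constrained} if the image of $T$ in the tangent space of $\SZ_r$ has codimension at least $d$.

\begin{lemma}\label{lem:dimension}
The image in $J^r(U,\xi)$ of the set of $d$-constrained points of $\SZ_N$ has codimension at least $d-c+1$.
\end{lemma}
\begin{proof}
For each subset of $\SC_N$, the points at which its members vanish and have independent differentials form a submanifold. Every point lies on one of these finitely many submanifolds whose tangent space at that point is exactly $T$.

By linearity, $T$ contains the radial vector $p_0\cdot\partial_{p_0}$. This vector is nonzero in $\SZ_r$ and projects to zero in $J^r(U,\xi)$. At a $d$-constrained point, the projection of $T$ to $J^r(U,\xi)$ therefore has rank at most
\[ (m+c+lr)-d-1=\dim J^r(U,\xi)-(d-c+1). \]
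By the Sard--Federer theorem \cite[3.4.3]{Fe}, a $C^\infty$ map sends the set where its rank is at most $\varrho$ to a set of Hausdorff dimension at most $\varrho$. Apply this on each of the submanifolds.
\end{proof}

To compute $T$, fix $z_0$ and a control $u$, linearise \eqref{eq:lift}, and pass to Taylor series. The variations $w=\delta z$ and $v=\delta u$ satisfy \eqref{eq:linear}, where $D=m+c$, $A=\sum u_aDY_a(z)$, and $B$ has columns $Y_a(z)$. Moreover:
\begin{itemize}
\item $\delta e_b$ is an output of type $0$, with leading row $(h_{ab})_a$;
\item $\delta h_I$ is an output of type $1$, with leading row $(h_{aI})_a$, by \eqref{eq:bracket}.
\end{itemize}
The differentials of the members of $\SC_N$ are the Taylor coefficients of these outputs. By skew-symmetry, the leading rows of $\delta e_a$ and $\delta e_b$ have $h_{ab}^2$ as a $2\times2$ minor.

\subsection{Jets of germs that are not microregular}

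\begin{proof}[Proof of Theorem \ref{thm:codim}(a)]
Take a germ that is not microregular, and choose $p_0\neq0$ making all $e_b$ flat. Since $p_0\neq0$, some $h_I$ with $2\leq|I|\leq s$ is nonzero at $t=0$.

If some $h_{ab}$ is not flat, use the two outputs $\delta e_a$ and $\delta e_b$. Then $nr+\sum\epsilon_i=2r\geq r+1$.

Otherwise, let $aI$ be a shortest word for which $h_{aI}$ is not flat. Then $2\leq|I|<s$ and $h_I$ is flat. Use the single output $\delta h_I$. Then $nr+\sum\epsilon_i=r+1$.

In both cases the functions we have linearised are flat, so their Taylor coefficients take part in the definition of $T$. By Lemma \ref{lem:saturation}, $(z_0,\,u\bmod t^N)$ is $(r+1)$-constrained for some $N$. Apply Lemma \ref{lem:dimension} and take the union over $N$.
\end{proof}

\subsection{Characteristic jets}

\begin{proof}[Proof of Theorem \ref{thm:codim}(b)]
Closedness was noted after Lemma \ref{lem:characteristic}. Take a point of $\SZ_r$ at which all $e_b$ are $O(t^r)$, and choose a representative control. By Lemma \ref{lem:dimension} with $N=r$, it suffices to show that the point is $2r$-constrained if $s=2$, and $\lceil r/(s-2)\rceil$-constrained if $s\geq3$.

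For $2\leq j\leq s$ define
\[ \nu_j=\min\big(\{r\}\cup\{\ord h_I : 2\leq|I|\leq j\}\big). \]
Then $r\geq\nu_2\geq\dots\geq\nu_s=0$.

Suppose first that $\nu_2=0$, which is automatic if $s=2$. Some $h_{ab}$ is nonzero at $t=0$. Apply Lemma \ref{lem:key} to $\delta e_a$ and $\delta e_b$, with $N_1=N_2=r$ and $\nu=0$. The point is $2r$-constrained, which is enough for every $s$.

Suppose now that $\nu_2>0$, so that $s\geq3$. Choose $j\in\{2,\dots,s-1\}$ with
\[ \nu_j-\nu_{j+1}\geq\frac{\nu_2}{s-2}>0. \]
As $\nu_{j+1}<\nu_j\leq r$, there is a word $I$ of length $j$ such that the row $(h_{aI})_a$ has order exactly $\nu_{j+1}$. Let $\omega\in\R^l\setminus\{0\}$ be its lowest coefficient. Note that $h_I=O(t^{\nu_j})$. We claim that the point is $d$-constrained for
\[ d=(r-\nu_2)+(\nu_j-\nu_{j+1}). \]

If $\nu_2=r$, this is Lemma \ref{lem:key} for the single output $\delta h_I$, with $N_1=\nu_j$ and $\nu=\nu_{j+1}$.

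If $\nu_2<r$, then $(h_{ab})=t^{\nu_2}\Omega+O(t^{\nu_2+1})$ for a nonzero skew-symmetric matrix $\Omega$. Its rank is at least two, so for some $b$ the vector $(\Omega_{ab})_a$ is linearly independent of $\omega$. The leading rows of $\delta e_b$ and $\delta h_I$ then have a $2\times2$ minor of order exactly $\nu_2+\nu_{j+1}$. Lemma \ref{lem:key}, with $N_1=r$ and $N_2=\nu_j$, proves the claim.

Finally, $d\geq(r-\nu_2)+\nu_2/(s-2)\geq r/(s-2)$, and $d$ is an integer.
\end{proof}

\section{Optimality}\label{sec:examples}

This section proves Theorem \ref{thm:sharp}. Replacing $(M,\xi)$ by $(M\times\R,\xi\oplus T\R)$ adds a control that does not appear in the $e_b$. It raises the rank by one and leaves the corank, the step and all the codimensions unchanged. So it suffices to treat the smallest rank in each statement. We begin with (b).

\subsection{Proof of part (b)}

On $\R^{c+1}\times\R^c$ take
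\[ X_0=\partial_{x_0},\qquad X_i=\partial_{x_i}+x_0^{s-1}\partial_{y_i},\quad i=1,\dots,c. \]
The step is at most $s$, and $p$ is constant along \eqref{eq:lift}. Up to nonzero constants,
\[ e_0=x_0^{s-2}\sum_ip_i\dot x_i,\qquad e_i=x_0^{s-2}\,\dot x_0\,p_i. \]

Let $s=2$ and $r\geq c$. A jet lies in $\Sigma^r$ when $\dot x_0=O(t^r)$ and the $c\times r$ matrix of Taylor coefficients of $\dot x_1,\dots,\dot x_c$ has rank less than $c$. This locus has codimension $r+(r-c+1)$.

Let $s\geq3$, and put $\beta=\lceil(r-c+1)/(s-2)\rceil$. The hypothesis on $r$ gives $\beta\geq c$. For any jet we can choose $p\neq0$ with $\sum p_i\dot x_i=O(t^{c-1})$. If $x_0=O(t^\beta)$, then all $e_b$ have order at least $(s-2)\beta+c-1\geq r$. So $\Sigma^r$ contains the locus $x_0=O(t^\beta)$, which has codimension $\beta$. \qed

\subsection{Proof of part (a)}

For $c=1$ take the previous example with $s=3$, which is the Martinet distribution. The curves with $x_0\equiv0$ are singular, and their $r$-jets have codimension $r+1$.

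For $c\geq2$ take, on $\R^2\times\R^c$,
\[ X_1=\partial_{x_1}+\sum_{j=1}^{c-2}y_{j+1}\partial_{y_j}+x_2\,\partial_{y_{c-1}}+x_2^2\,\partial_{y_c},\qquad X_2=\partial_{x_2}. \]
We have $X_{21}=\partial_{y_{c-1}}+2x_2\partial_{y_c}$ and $X_{221}=2\partial_{y_c}$. Repeated brackets of $X_{21}$ with $X_1$ give the remaining vertical directions. So the distribution is bracket-generating.

Along \eqref{eq:lift}, $p_1$ and $p_c$ are constant, and $\dot p_j=-\dot x_1p_{j-1}$ for $2\leq j\leq c-1$. Take $p_c=1$. Then $p_{c-1}$ can be any polynomial in $x_1$ of degree at most $c-2$. Since $h_{21}=p_{c-1}+2x_2$, every horizontal curve on which $x_2$ equals such a polynomial is singular.

Where $\dot x_1(0)\neq0$, the $r$-jets of these curves are cut out by the $r-c+2$ equations $d^jx_2/dx_1^j=0$, $c-1\leq j\leq r$. Theorem \ref{thm:codim}(a) gives the reverse inequality for the codimension. \qed

\subsection{Proof of part (c)}

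Put $n=s-2$ and $\beta_r=\lceil(r+1)/n\rceil$. For a smooth function $g:\R\to\R$, consider on $\R^3$
\[ X_1=\partial_{x_1},\qquad X_2=\partial_{x_2}+\Big(\frac{x_1^{n+1}}{n+1}-g(x_2)\,x_1\Big)\partial_y. \]
Then $h_{12}=p\,(x_1^n-g(x_2))$. The step is at most $s$, and every horizontal curve in $\{x_1^n=g(x_2)\}$ is singular. We construct $g$ so that the jets of $g^{1/n}$ accumulate on a large set.

Fix a compact nowhere dense set $\mathcal K\subset\R$ of positive measure. Consider the triples $(r,P,O)$ in which $r\geq1$, $P$ is a rational polynomial divisible by $t^{\beta_r}$, and $O$ is an open interval with rational ends that meets $\mathcal K$. List them as $(r_i,P_i,O_i)_{i\geq1}$, each one infinitely often. Choose inductively pairwise disjoint closed intervals in $O_i\setminus\mathcal K$, with centres $a_i$. Let $\chi_i$ be a bump function supported in the $i$th interval and equal to $1$ near $a_i$.

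Let $G_{i,\varepsilon}$ be the Taylor polynomial of degree $r_i$ of $(\varepsilon+P_i)^n$ at $0$. Since $P_i^n=O(t^{r_i+1})$, its coefficients tend to zero with $\varepsilon$. Choose $\varepsilon_i\in(0,1/i)$ such that $g_i=\chi_i\,G_{i,\varepsilon_i}(\,\cdot-a_i)$ has $C^i$-norm at most $2^{-i}$. Then $g=\sum g_i$ is smooth.

Near $a_i$ the function $g$ is positive. Its root $g^{1/n}$ is smooth there, and has the same $r_i$-jet at $a_i$ as $\varepsilon_i+P_i(\,\cdot-a_i)$. Hence every horizontal $r_i$-jet with
\[ x_2(0)=a_i,\qquad x_1\equiv\varepsilon_i+P_i(x_2-a_i)\pmod{t^{r_i+1}} \]
is the jet of a singular curve.

Now fix $r$. The triples $(a_i,\varepsilon_i,P_i)$ with $r_i=r$ accumulate at every $(a,0,P)$ with $a\in\mathcal K$ and $P$ a real polynomial divisible by $t^{\beta_r}$. So the closure of the $r$-jets of singular curves contains all horizontal jets with
\[ x_2(0)\in\mathcal K,\qquad \dot x_2(0)\neq0,\qquad x_1=O(t^{\beta_r}). \]
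These form a set of positive measure in a submanifold of codimension $\beta_r$. \qed

\section{Local integrability}

\begin{proposition}\label{prop:perturb}
Let $(\gamma_k)_{k\in K}$ be a family of horizontal germs, microregular for $k$ in a closed set $K'$, and let $d\geq0$. There is a family of microregular germs that has the same $d$-jets and agrees with $(\gamma_k)$ near $K'$.
\end{proposition}
\begin{proof}
Choose sections $V_1,\dots,V_n$ of $\xi$ that span $\xi$ over a relatively compact neighbourhood of the base points. Write $\dot\gamma_k=\sum u_i(k,t)V_i(\gamma_k)$ with smooth $u_i$. By Theorem \ref{thm:codim}(b), there is $r>d$ such that, over this neighbourhood,
\[ \dim\Sigma^r<l(r-d)-\dim K. \]
By openness, there is a smooth $\rho:K\to[0,1]$ that vanishes near $K'$ and is positive wherever $\gamma_k$ is not microregular.

Let $\mathcal P$ be the space of $\R^n$-valued polynomials involving only the monomials $t^d,\dots,t^{r-1}$. For $\tau\in\mathcal P$, let $\gamma_{k,\tau}$ be the germ at $\gamma_k(0)$ with coefficients $u+\rho(k)\tau$. It has the same $d$-jet as $\gamma_k$.

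Suppose that $\rho(k)>0$. In an Ehresmann chart, the coefficient of $t^j$ in the control of $\gamma_{k,\tau}$ is a surjective linear function of the coefficient of $t^j$ in $\tau$, plus a function of the lower coefficients. So $\tau\mapsto j^r\gamma_{k,\tau}$ is a submersion to the $l(r-d)$-dimensional manifold of horizontal $r$-jets extending $j^d\gamma_k$.

Over $\{\rho>0\}$, the map $(k,\tau)\mapsto(k,j^r\gamma_{k,\tau})$ is thus a submersion to a submanifold of $K\times J^r(M,\xi)$, with fibres of dimension $\dim\mathcal P-l(r-d)$. The preimage of $K\times\Sigma^r$ has dimension at most
\[ \dim K+\dim\Sigma^r+\dim\mathcal P-l(r-d)<\dim\mathcal P. \]
Its projection to $\mathcal P$ has measure zero. Any $\tau$ outside this projection gives the required family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Openness follows from the closedness of the $\Sigma^r$. Density is Proposition \ref{prop:perturb} with $K$ a point. The other two claims are Proposition \ref{prop:Hsu} and Theorem \ref{thm:codim}(a).
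\end{proof}

\begin{proof}[Proof of local integrability in Theorem \ref{thm:main}]
With $V_i$ as above, write $v_k=\sum u^0_i(k)V_i$. Let $\widetilde u(k,t)$ be coefficients for the germs given over $\Op(K')$. Take a cut-off function $\chi$ supported there and equal to $1$ near $K'$. The coefficients $\chi\widetilde u+(1-\chi)u^0$ define horizontal germs with initial velocities $v_k$, which agree with the given ones near $K'$. Apply Proposition \ref{prop:perturb} with $d=1$. By openness, the resulting germs are represented by microregular curves on a common interval.
\end{proof}

\section{Microflexibility}

By openness, the following proposition completes the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:microflexible}
Let $\gamma:K\times[0,1]\to M$ be a family of horizontal curves, each regular on every subinterval, and let $A\subset K\times[0,1]$ be closed. Let $\widetilde\gamma_\sigma$ be a horizontal deformation of $\gamma|_{\Op(A)}$. Then, for small $\sigma$, there is a horizontal deformation of $\gamma$ that agrees with $\widetilde\gamma_\sigma$ near $A$.
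\end{proposition}
\begin{proof}
Take a cut-off function $\chi$ supported in the domain of $\widetilde\gamma_\sigma$ and equal to $1$ near $A$. Put $\gamma^0_\sigma(k,t)=\widetilde\gamma_{\chi(k,t)\sigma}(k,t)$, extended by $\gamma$. This deformation is horizontal outside the compact set $S=\supp\partial_t\chi$, which is disjoint from $A$. We remove the error on $S$ one box at a time.

By Subsection \ref{ssec:variations}, each point of $S$ has a compact neighbourhood $Q=K_0\times[t_0,t_1]$ in $K\times[0,1]$ such that:
\begin{itemize}
\item $Q$ is disjoint from $A$, and $\gamma(Q)$ lies in an Ehresmann chart;
\item there are control variations $v_1,\dots,v_m$, supported in $(t_0,t_1)$, whose displacements of $\gamma(k,t_1)$ form a basis for every $k\in K_0$.
\end{itemize}
Choose finitely many such boxes $Q_j$, and bump functions $\rho_j$ supported in their interiors relative to $K\times[0,1]$, so that the sets $\{\rho_j=1\}$ cover $S$.

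Suppose that the deformation $\gamma^{j-1}$ has been constructed. On $Q_j$, for small $\sigma$, write
\[ \dot\gamma^{j-1}=X_u(\gamma^{j-1})+g\cdot\partial_y. \]
Here $u$ and $g$ are functions of $(k,\sigma,t)$, and $g=0$ at $\sigma=0$. For small $\tau\in\R^m$, solve
\[ \dot\gamma^j=X_{u+\sum\tau_iv_i}(\gamma^j)+(1-\rho_j)\,g\cdot\partial_y,\qquad\gamma^j(t_0)=\gamma^{j-1}(t_0). \]
At $\sigma=0$ and $\tau=0$ the solution is $\gamma$. The implicit function theorem gives, for small $\sigma$, a unique small $\tau(k,\sigma)$ with $\gamma^j(t_1)=\gamma^{j-1}(t_1)$. It is smooth and vanishes at $\sigma=0$.

If $\rho_j(k,\cdot)\equiv0$, uniqueness gives $\tau=0$ and $\gamma^j=\gamma^{j-1}$. Near an end of $[t_0,t_1]$ that lies in $(0,1)$, the two curves solve the same equation with the same value at that end, so they agree there too. Thus $\gamma^j$ extends smoothly by $\gamma^{j-1}$ outside $Q_j$. It is horizontal wherever $\gamma^{j-1}$ was, and also on $\{\rho_j=1\}$. After the last box, the deformation is horizontal everywhere.
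\end{proof}

\begin{remark}
The hypothesis is necessary. Suppose that $\gamma$ is singular on $[t_0,t_1]$. Consider a deformation that is constant near $t_0$ and moves $\gamma(t_1)$ with velocity outside the image of the differential of the endpoint map. It has no smooth horizontal extension.
\end{remark}

\section{The $h$-principle}

\subsection{Corrugating along horizontal loops}

The next lemma adds a prescribed vector to one partial derivative of a map. The only large error it creates is horizontal.

\begin{lemma}\label{lem:corrugation}
Let $Q$ be a compact cube with coordinates $w_j$, and fix an index $i$. Let $f:Q\to U$ be a map into an Ehresmann chart, $Y$ a section of $f^*\xi$, and $\beta:Q\to\R^m$ a map. Let $\rho:Q\to[0,1]$ equal $1$ near $\supp\beta$.

For every $\eta>0$ there are a map $\widetilde f:Q\to U$, a section $\widetilde Y$ of $\widetilde f^*\xi$ and a function $\tau$, with $\widetilde f=f$ and $\tau=0$ outside $\supp\rho$, such that
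\[ |\widetilde f-f|,\qquad|\widetilde Y-Y|,\qquad|\partial_j\widetilde f-\partial_jf|\ \ (j\neq i),\qquad|\partial_i\widetilde f-\partial_if-\beta-\tau\widetilde Y| \]
are all less than $\eta$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:main}, there are microregular curves $(\gamma_w)_{w\in Q}$ with $\gamma_w(0)=f(w)$ and $\dot\gamma_w(0)=Y(w)$. Let $u_w$ be their controls. For small $\varepsilon>0$ put
\[ \Gamma(w,\theta)=\gamma_w(\varepsilon\rho(w)\sin\theta),\qquad u(w,\theta)=u_w(\varepsilon\rho(w)\sin\theta). \]
Then $\partial_\theta\Gamma=\varepsilon\rho\cos\theta\,X_u(\Gamma)$. As $\varepsilon\to0$ we have $\Gamma\to f$, $\partial_{w_j}\Gamma\to\partial_jf$ and $X_u(\Gamma)\to Y$ uniformly. Fix $\varepsilon$ such that these errors are less than $\eta/2$.

Next we find $\zeta(w,\theta)\in\R^m$ and $\omega(w,\theta)\in\R^l$, $2\pi$-periodic in $\theta$ and zero for $w\notin\supp\beta$, that solve
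\begin{equation}\label{eq:corrector}
\partial_\theta\zeta=\varepsilon\rho\cos\theta\,\big(DX_u(\Gamma)\zeta+X_\omega(\Gamma)\big)+\beta.
\end{equation}
We only need to do this where $\rho=1$. Let $\Psi_w(t)$ be the fundamental matrix along $\gamma_w$ from Subsection \ref{ssec:variations}, with $\Psi_w(0)=\mathrm{Id}$. Put
\[ \Psi=\Psi_w(\varepsilon\sin\theta),\qquad\mathsf B=\varepsilon\cos\theta\,\Psi^{-1}\mathsf X(\Gamma),\qquad G=\int_0^{2\pi}\mathsf B\mathsf B^{T}d\theta. \]
The matrix $G$ is invertible. Indeed, $\mu G\mu^T=0$ implies $\mu\Psi_w^{-1}\mathsf X\equiv0$ on $[-\varepsilon,\varepsilon]$, and $\gamma_w$ is regular on that interval. Define
\[ \omega=-\mathsf B^TG^{-1}\int_0^{2\pi}\Psi^{-1}\beta\,d\theta,\qquad\zeta=\Psi\int_0^\theta\big(\mathsf B\omega+\Psi^{-1}\beta\big)\,d\theta. \]
The last integrand is periodic with mean zero, so $\zeta$ is periodic. The pair solves \eqref{eq:corrector} and vanishes where $\beta$ does.

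For large $N$, substitute $\theta=Nw_i$ in
\[ \widetilde f=\Gamma+\zeta/N,\qquad\widetilde Y=X_{u+\omega/N}(\widetilde f),\qquad\tau=N\varepsilon\rho\cos\theta. \]
The first three quantities in the statement are less than $\eta/2+O(1/N)$. For the fourth, Taylor's formula and \eqref{eq:corrector} give
\[ \tau\widetilde Y=N\partial_\theta\Gamma+\partial_\theta\zeta-\beta+O(1/N). \]
On the other hand, $\partial_i\widetilde f=N\partial_\theta\Gamma+\partial_\theta\zeta+\partial_{w_i}\Gamma+O(1/N)$. Subtracting finishes the proof.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{thm:transverse}]
Let $F=(F_k:TV\to TM)_{k\in K}$ be a family of bundle maps with values in $\SR$, covering $f:K\times V\to M$. Write $df$ for the differential along $V$. Suppose that $F=df$ near a closed set $A\subset K\times V$, and fix an open neighbourhood $\mathcal N$ of $f$ in the fine $C^0$-topology. We must deform $(f,F)$ within $\SR$ until $F=df$ everywhere. The deformation must be constant near $A$ and keep the base map in $\mathcal N$.

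Choose a locally finite sequence of compact product coordinate cubes in $K\times V$, each mapped by $f$ into an Ehresmann chart. Choose bump functions $\chi$ supported in their relative interiors, so that the sets $\{\chi=1\}$ cover $K\times V$. Shrink $\mathcal N$ so that all its members send each cube into its chart.

Fix one cube $Q$, let $w_1,\dots,w_n$ be its coordinates along $V$, and let $F_1,\dots,F_n$ be the columns of $F$. We describe a deformation that multiplies the $i$th column of $F-df$ by $1-\chi$ and leaves the other columns unchanged.

In case (i), put $Y=0$. In case (ii), $\im F\cap\xi$ is a subbundle of $f^*\xi$ of rank $n-c<l$. So over $Q$ we can choose a section $Y$ of $f^*\xi$ that is nowhere in $\im F$. Put $\beta=\chi\,(F_i-\partial_if)$. Choose $\rho$ equal to $1$ near $\supp\beta$, with compact support in the relative interior of $Q$ and disjoint from $A$. Apply Lemma \ref{lem:corrugation}, and define $F'$ over $\widetilde f$ by
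\[ F'_j=F_j+\partial_j\widetilde f-\partial_jf\quad(j\neq i),\qquad F'_i=F_i+\partial_i\widetilde f-\partial_if-\beta-\tau\widetilde Y. \]
For small $\eta$, the straight segment from $(f,F)$ to $(\widetilde f,F')$ stays in the open set $\SR$, and its base maps stay in $\mathcal N$. Follow it by the path
\[ F'+\sigma\tau\,\widetilde Y\otimes dw_i,\qquad\sigma\in[0,1]. \]
This path does not change $F'$ modulo $\xi$. In case (ii) it also consists of injective maps, because $F'_1,\dots,F'_n,\widetilde Y$ are independent for small $\eta$. So it stays in $\SR$. Its endpoint $\widetilde F$ satisfies
\[ \widetilde F_i-\partial_i\widetilde f=(1-\chi)(F_i-\partial_if),\qquad\widetilde F_j-\partial_j\widetilde f=F_j-\partial_jf\quad(j\neq i). \]
The whole deformation is supported in $\supp\rho$.

Doing this for $i=1,\dots,n$ makes $F=df$ on $\{\chi=1\}$, and preserves that equality wherever it already held. Treat the cubes one after another. By local finiteness, the concatenated homotopy is eventually constant near each point, and it is constant near $A$. At its end, $F=df$ everywhere.
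\end{proof}

\end{document}
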